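\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Pad\'e Tables of $E$-Functions]{Pad\'e Tables of $E$-Functions:
Kolchin's Problem without Epsilon}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the $\varepsilon=0$ form of Roth's theorem for solutions of
differential equations in the presence of an irregular singularity. For every
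transcendental $E$-function $f$ we prove
$\ord_0(Qf-P)\le\deg P+\deg Q+k$ when $\deg P$ is large and
$\deg Q\le c\deg P$. Here $c>0$ depends on $f$, and $k$ is the number of
dominant singularities of the Borel transform. The constant $k$ is sharp. If
the indicator diagram is close to a regular $k$-gon centered at the origin, the
inequality reaches the diagonal, and $f$ has partial quotients of bounded
degree. For every nonterminating hypergeometric function ${}_rF_s$ with $s>r$,
the diagonal Pad\'e approximants are eventually normal and converge locally
uniformly. The diagonal case for an arbitrary $E$-function is not settled here.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A count of parameters shows that a power series $f$ can be matched by a
rational function $P/Q$ to order about $\deg P+\deg Q$. Kolchin \cite{Kol}
asked how much better one can do when $f$ satisfies a differential equation.
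For linear equations the analogue of Roth's theorem was proved by Osgood
\cite{Osg} and by D.~and G.~Chudnovsky \cite{CC}: the gain is at most
$\varepsilon(\deg P+\deg Q)+O(1)$ for every $\varepsilon>0$. The expectation
that for functions one may take $\varepsilon=0$ goes back to Gonchar and the
Chudnovskys; see \cite{AY2}, where it is formulated for algebraic functions. We
are concerned with its version for linear differential equations (Conjecture
\ref{conj} below), and especially with Siegel's $E$-functions.

For solutions of Riccati equations the diagonal case follows from a classical
Wronskian argument. Aptekarev and Yattselev proved it for algebraic functions
with branch points in general position \cite{AY1,AY2}. Among entire functions,
the Pad\'e table is well understood for the exponential \cite{SV} and, by work
of Arms and Edrei \cite{AE}, for generating functions of totally positive
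sequences. Lubinsky \cite{Lub1} treated the rows, where $\deg Q$ is fixed, for
series with smooth coefficients. A general $E$-function satisfies no Riccati
equation and has no positivity. When $\deg Q$ is proportional to $\deg P$, we
know of no earlier estimate for it with a bounded error term.

We begin in \S\ref{secpade} with Pad\'e pairs and the growth of $E$-functions.
We also observe there that the $\varepsilon=0$ statement fails for nonlinear
equations: the Rogers--Ramanujan continued fraction is a counterexample.

For $f=e^z$ the problem is solved by noting that
$$W=P'Q-PQ'-\frac{f'}{f}\,PQ$$
is a polynomial. In general $W$ has a pole at each zero of $f$, and on the
relevant scale these poles are about as numerous as the zeros one wishes to
count. Our strategy is to use $W$ only in a few regions where $f$ does not
vanish. These are strung like beads on a closed curve around the origin. Inside
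the curve we count the zeros of $Q(Qf-P)$, and outside it those of $PQ$. The
three counts fit together exactly, with the following outcome:
\begin{quotation}
If the approximant dominates the function along a closed curve around the
origin, apart from $k$ beads of the simplest type, then the order of contact
exceeds $\deg P+\deg Q$ by at most $k$.
\end{quotation}
This criterion is made precise in \S\ref{secneck} (Theorem \ref{criterion}).
Its hypotheses involve only $n$th root asymptotics. Tolsa's theorems on
analytic capacity allow us to extract exact winding numbers from such coarse
information.

In \S\ref{secsector} we verify the criterion for every transcendental
$E$-function in a sector $\deg Q\le c\deg P$ of the Pad\'e table (Theorem
\ref{sector}). Next, in \S\ref{secdiag}, we solve an equilibrium problem
explicitly and pull the solution back by $z\mapsto z^k$. This carries the
result to the diagonal for $E$-functions with a nearly regular diagram (Theorem
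\ref{polygon}). It also gives eventual normality and locally uniform
convergence for ${}_rF_s$, $s>r$, with arbitrary complex parameters (Corollary
\ref{hyper}). Such convergence cannot be taken for granted, since the
Baker--Gammel--Wills conjecture is false for general meromorphic functions
\cite{Lub2}. Finally, \S\ref{secgen} describes what is left open.

We use without further comment the basic properties of subharmonic functions
\cite[\S3.2]{Hor} and of the indicator of an entire function
\cite[Chapter I]{Lev}.

\begin{remark}
Our results are a partial solution of Conjecture \ref{conj}. They cover all
$E$-functions in part of the table, and a class of $E$-functions on the
diagonal.
\end{remark}

\section{Pad\'e approximation and $E$-functions}
\label{secpade}

In this section we state the problem and record the one property of
$E$-functions that we need.

\subsection{Pad\'e pairs}

\begin{definition}
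A \emph{Pad\'e pair} of type $(m,n)$ for $f\in\C[[z]]$ is a pair of polynomials
with $\deg P\le m$, $\deg Q\le n$, $Q\ne0$, whose \emph{remainder} $R=Qf-P$
satisfies $\ord_0R\ge m+n+1$. The type $(m,n)$ is \emph{normal} if every such
pair has $\deg P=m$, $\deg Q=n$, $Q(0)\ne0$ and $\ord_0R=m+n+1$. We always
write $M=m+n$.
\end{definition}

Pad\'e pairs of every type exist by linear algebra. The \emph{partial
quotients} of $f$ are those of the continued fraction of
$f(1/T)\in\C((1/T))$. A convergent with denominator of degree $n$, followed by
a partial quotient of degree $d$, gives a Pad\'e pair of type $(n,n)$ with
$\ord_0R=2n+d$.

\begin{conjecture}
\label{conj}
Let $f\in\C[[z]]$ be a nonrational solution of a linear differential equation
over $\C(z)$. There is a constant $C$ such that
$$\ord_0(Qf-P)\le\deg P+\deg Q+C$$
for all nonzero polynomials $P,Q$. In particular, the partial quotients of $f$
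have bounded degree.
\end{conjecture}

\begin{example}
For $f=e^z$, the polynomial $P'Q-PQ'-PQ=RQ'-R'Q+RQ$ has degree
$\deg P+\deg Q$ and vanishes to order at least $\ord_0R-1$. So one may take
$C=1$.
\end{example}

\begin{example}
The word ``linear'' cannot be omitted. Consider
$$f(z)=1+\cfrac{z}{1+\cfrac{z^2}{1+\cfrac{z^3}{1+\cdots}}}\ .$$
With $z=e^{2\pi i\tau}$, the function $z^{-1/5}f$ is a Hauptmodul for
$\Gamma(5)$ \cite{Duk}, so $f$ satisfies an algebraic differential equation of
order three. The numerators $P_i$ and denominators $Q_i$ of the truncations
obey $X_i=X_{i-1}+z^iX_{i-2}$. By induction their degrees are at most $j^2$ for
$i=2j-1$, and at most $n=j(j+1)$ for $i=2j$. Also $Q_i(0)=1$ and
$P_{i+1}Q_i-P_iQ_{i+1}=\pm z^{(i+1)(i+2)/2}$. Hence
$$\ord_0(Q_{2j}f-P_{2j})=(2j+1)(j+1)=2n+j+1>2n+\sqrt n\ .$$
\end{example}

\subsection{The growth of $E$-functions}

Let $f$ be entire of order $\rho>0$ and finite type. Its \emph{indicator}
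$$h(\theta)=\limsup_{t\to\infty}\,t^{-\rho}\log|f(te^{i\theta})|$$
is continuous, $t^\rho h(\theta)$ is subharmonic in $te^{i\theta}$, and
\begin{equation}
\label{indicator}
\log|f(te^{i\theta})|\le(h(\theta)+o(1))\,t^\rho
\quad\mbox{uniformly in }\theta .
\end{equation}

\begin{definition}
A series $f=\sum a_jz^j/j!$ is an \emph{$E$-function} if $\sum a_jz^j$ is a
$G$-function. Its \emph{Borel transform} is $F(x)=\sum a_jx^{-j-1}$. Its
(conjugate indicator) \emph{diagram} $K$ is the smallest compact convex set
outside which $F$ is holomorphic. The points of $K$ of largest modulus are the
\emph{dominant singularities} of $F$.
\end{definition}

By theorems of Chudnovsky and Katz, the minimal differential equation of a
$G$-function is Fuchsian with rational exponents \cite{And}. This is the only
arithmetic input in what follows.

\begin{lemma}
\label{growth}
Let $f$ be a transcendental $E$-function. Then $K\ne\{0\}$ is a polygon,
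possibly a segment or a point, and
$h(\theta)=\max_{x\in K}\re(xe^{i\theta})$. If $x_0$ is a vertex of $K$, then
$$\log|f(z)|=\re(x_0z)+O(\log|z|)\qquad(z\to\infty)$$
uniformly in closed subsectors of the open cone where $\re(x_0z)>\re(xz)$ for
all other vertices $x$.
\end{lemma}

\begin{proof}
The formula for $h$ is P\'olya's theorem, and
$f(z)=\frac1{2\pi i}\oint F(x)e^{xz}dx$ along a loop around $K$. By minimality,
each extreme point of $K$ is a singularity of $F$, so there are finitely many.
If $K=\{0\}$, then $F$ is single valued with a regular singularity at $0$. It
is then a polynomial in $1/x$, and $f$ is a polynomial.

Near $x_0$, the function $F$ is a finite sum of terms
$(x-x_0)^\beta\log^j(x-x_0)$, $\beta\in\mathbb{Q}$, with holomorphic
coefficients. For $z$ in the given subsector, deform the loop into a short
Hankel contour at $x_0$ and a path on which $\re((x-x_0)z)\le-c|z|$. By
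Watson's lemma, the monomial $(x-x_0)^\beta\log^j(x-x_0)$ has leading
contribution a nonzero multiple of $e^{x_0z}z^{-\beta-1}\log^jz$, unless
$\beta$ is a nonnegative integer. In that case $j$ is replaced by $j-1$, and
the contribution vanishes if $j=0$. Since $F$ is not holomorphic at $x_0$, some
monomial contributes. Distinct monomials contribute distinct orders of growth,
and the largest gives the asymptotics of $f$.
\end{proof}

\section{Counting zeros on a necklace}
\label{secneck}

Our theorems will be proved by contradiction, starting from a sequence of
Pad\'e pairs and rescaling the variable. In this section we attach limit
potentials to such a sequence and give a criterion, in terms of these
potentials alone, which bounds the order of contact.

\subsection{Limit potentials}

Fix a sequence of entire functions $f$, each with a Pad\'e pair $(P,Q)$ of type
$(m,n)$. We suppress the index, and assume that
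$$M\to\infty,\qquad n/M\to b,\qquad \max_{|z|=1}|Q|=1 .$$

\begin{definition}
Let $\varphi$ be a continuous subharmonic function on $\C$, harmonic on an open
set $V\subset\C\setminus\{0\}$. The sequence has \emph{profile} $(\varphi,V)$
if
$$M^{-1}\log|f|\le\varphi+o(1)$$
locally uniformly on $\C$, and $M^{-1}\log|f|\to\varphi$ locally uniformly on
$V$.
\end{definition}

Suppose that this holds, and let $\varphi_1=\max_{|z|=1}\varphi$. Since $P$ is
the Taylor polynomial of degree $m$ of $Qf$, Cauchy's estimates bound $|P|$,
and hence $|R|$, by $e^{M(\varphi_1+o(1))}$ on the unit circle. Passing to a
subsequence, we obtain subharmonic limits
$$M^{-1}\log|P|\to p,\qquad M^{-1}\log|Q|\to q,\qquad M^{-1}\log|R|\to u$$
in $L^1_{loc}(\C)$ and almost everywhere. We allow $p$ or $u$ to be identically
$-\infty$, in which case the convergence is locally uniform. We call $p,q,u$
the \emph{limit potentials}. Such limits are a standard tool of value
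distribution theory \cite{ES}.

The bounds on the degrees and the Schwarz lemma give
\begin{equation}
\label{bounds}
\begin{gathered}
q\le b\log^+|z|,\qquad p\le\varphi_1+(1-b)\log^+|z|,\\
u\le\varphi_1+\log|z|\quad\mbox{for }|z|<1 .
\end{gathered}
\end{equation}
By Hartogs' lemma, $\max_{|z|=1}q=0$. The relation $Qf=P+R$ gives
\begin{equation}
\label{triangle}
\begin{gathered}
u\le\max(p,q+\varphi),\qquad p\le\max(u,q+\varphi)\qquad\mbox{on }\C,\\
q+\varphi\le\max(p,u)\qquad\mbox{on }V .
\end{gathered}
\end{equation}
These inequalities hold almost everywhere, and therefore everywhere, since both
sides are subharmonic.

\subsection{Logarithmic derivatives and analytic capacity}

Let $\gamma$ denote analytic capacity. It is at most the logarithmic capacity,
and a continuum $E$ has diameter at most $4\gamma(E)$.

\begin{theorem}[Tolsa; \cite{Tol1} and \cite{Tol2}, Chapters 4 and 6]
\label{tolsa}
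There is an absolute constant $C$ with the following properties.
\begin{enumerate}
\item $\gamma(E\cup E')\le C(\gamma(E)+\gamma(E'))$ for compact sets $E,E'$.
\item If $\Pi$ is a polynomial of degree $d$ and $\lambda>0$, then
$$\gamma(\{|\Pi'|\ge\lambda|\Pi|\})\le Cd/\lambda .$$
\end{enumerate}
\end{theorem}

Part (2) is the capacitary weak type inequality for the Cauchy transform,
applied to the counting measure of the zeros of $\Pi$. The zeros themselves may
be included by part (1). It is essential for us that no factor $\log d$ occurs.

We write $\partial=\partial/\partial z$, so that $2\partial\log|G|=G'/G$ for
holomorphic $G$.

\begin{lemma}
\label{logder}
Let $G$ run through a sequence of holomorphic functions on an open set $U$,
with $M^{-1}\log|G|$ converging in $L^1_{loc}(U)$ to a harmonic function
$\psi$. Let $U_0\subset U$ be compact and $\varepsilon>0$. There are compact
semialgebraic sets $E$, with $\gamma(E)\to0$, such that eventually
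$$\left|\frac{\log|G|}{M}-\psi\right|\le\varepsilon,\qquad
\left|\frac{G'}{MG}-2\partial\psi\right|\le\varepsilon
\qquad\mbox{on }U_0\setminus E .$$
\end{lemma}

\begin{proof}
Choose an open set $U_1$ with $U_0\subset U_1\Subset U$. Let $\Pi$ be the monic
polynomial whose zeros are those of $G$ in $U_1$. The Riesz measures of
$M^{-1}\log|G|$ tend to zero, so $d=\deg\Pi=o(M)$. Thus $M^{-1}\log|\Pi|$ tends
to zero in $L^1(U_1)$ and is at most $o(1)$ on $U_1$. The functions
$M^{-1}\log|G/\Pi|$ are harmonic on $U_1$, so they converge to $\psi$ uniformly
on $U_0$, together with their derivatives. If $d=0$ take $E=\emptyset$, and
otherwise take
$$E=\{|\Pi|\le e^{-\varepsilon M/2}\}\cup\{|\Pi'|\ge\varepsilon M|\Pi|/2\}.$$
The first set has logarithmic capacity $e^{-\varepsilon M/(2d)}\to0$. Theorem
\ref{tolsa} now gives $\gamma(E)\to0$.
\end{proof}

\begin{lemma}
\label{move}
Let $X\subset\C$ be compact and nowhere dense, and let $E$ be a compact
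semialgebraic set with $4\gamma(E)<\eta$. There is a homeomorphism of $\C$
which moves each point by less than $\eta$ and carries $X$ into
$\C\setminus E$.
\end{lemma}

\begin{proof}
The set $E$ has finitely many components, each of diameter less than $\eta$.
Thicken them slightly to disjoint smoothly bounded domains, fill in the holes,
and retain the maximal sets so obtained. This gives disjoint closed Jordan
domains $J_i$ of diameter less than $\eta$ whose interiors cover $E$. Choose a
homeomorphism of $J_i$, fixing its boundary, which takes $E\cap J_i$ into a
small disc disjoint from $X$. The inverses of these maps, extended by the
identity, give the required homeomorphism.
\end{proof}

\subsection{The counting criterion}

Let $\Gamma$ be a Jordan curve around $0$. Let $B_1,\dots,B_k\subset V$ be
disjoint closed Jordan domains, each meeting $\Gamma$ in a single crosscut. We
call the $B_j$ the \emph{beads}, and the closure of
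$\Gamma\setminus\bigcup B_j$ the \emph{string}. The boundary of $B_j$ consists
of an inner arc $\alpha_j$ and an outer arc $\beta_j$. The string forms a
Jordan curve $\Gamma_{in}$ with the inner arcs, and a Jordan curve
$\Gamma_{out}$ with the outer arcs. Orient both curves counterclockwise, so
that $\partial B_j=\beta_j-\alpha_j$.

\begin{definition}
\label{necklace}
These data form a \emph{necklace} for the limit potentials if:
\begin{enumerate}
\item $q$ and $u$ are harmonic near $\Gamma_{in}$, and $q$ and $p$ are harmonic
near $\Gamma_{out}$;
\item $p>q+\varphi$ on the string;
\item for each $j$, the function
$$Y=\begin{cases}
2z\,\partial(u-q-\varphi)&\mbox{on }\alpha_j,\\
2z\,\partial(p-q-\varphi)&\mbox{on }\beta_j
\end{cases}$$
has no zeros on $\partial B_j$ and has winding number $1$ along it.
\end{enumerate}
\end{definition}

By (2) and (\ref{triangle}) we have $p=u$ near the string. Hence $Y$ is
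continuous on $\partial B_j$. We write $Z(G;\delta)$ for the number of zeros of
$G$ in $|z|\le\delta$, counted with multiplicity.

\begin{theorem}
\label{criterion}
If the limit potentials admit a necklace with $k$ beads, then there is
$\delta>0$ such that all but finitely many members of the sequence satisfy
$$\ord_0R+Z(Q;\delta)\le\deg P+\deg Q+k .$$
\end{theorem}

\begin{proof}
Eventually $f$ has no zeros in a fixed neighborhood of the beads, and
$f'/(Mf)\to2\partial\varphi$ uniformly there. So $W=P'Q-PQ'-PQf'/f$ is
holomorphic in this neighborhood. Substituting $P=Qf-R$ gives a second
expression for it:
\begin{equation}
\label{W}
W=PQ\left(\frac{P'}P-\frac{Q'}Q-\frac{f'}f\right)
=-QR\left(\frac{R'}R-\frac{Q'}Q-\frac{f'}f\right).
\end{equation}

Fix a small $\varepsilon>0$. Apply Lemma \ref{logder} to $Q$ and $R$ on a
compact neighborhood of $\Gamma_{in}$, and to $Q$ and $P$ on a compact
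neighborhood of $\Gamma_{out}$. By Theorem \ref{tolsa}, the analytic capacity
of the union of the exceptional sets tends to zero. By Lemma \ref{move} we may
move $\Gamma_{in}\cup\Gamma_{out}$ off this union, using a homeomorphism that
tends uniformly to the identity. We keep the same names for the moved curves
and beads.

On the string, condition (2) shows that $Qf/P$ tends uniformly to zero.
Together with (\ref{W}) this gives
\begin{align*}
QR&=-PQ\,(1+o(1))&&\mbox{on the string},\\
W&=-QR\cdot\frac Mz\,(Y+O(\varepsilon))&&\mbox{on }\alpha_j,\\
W&=PQ\cdot\frac Mz\,(Y+O(\varepsilon))&&\mbox{on }\beta_j .
\end{align*}
None of these functions vanishes on the indicated arcs.

Let $\Delta_C(G)$ be the increment of $\frac1{2\pi}\arg G$ along $C$. Since
$0\notin B_j$, condition (3) yields
$$\Delta_{\partial B_j}(W)=\Delta_{\beta_j}(PQ)-\Delta_{\alpha_j}(QR)+1
+O(\varepsilon).$$
Along the string, $PQ$ and $QR$ have the same increment up to $o(1)$. Summing
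over $j$, we obtain
$$\Delta_{\Gamma_{in}}(QR)+\sum_j\Delta_{\partial B_j}(W)
=\Delta_{\Gamma_{out}}(PQ)+k$$
up to an error $O(\varepsilon)+o(1)$. The error vanishes because all the terms
are integers.

Now apply the argument principle. Each $\Delta_{\partial B_j}(W)$ is
nonnegative, and $\Delta_{\Gamma_{out}}(PQ)\le\deg PQ$. The curve $\Gamma_{in}$
encloses a fixed disc $|z|\le\delta$, so the first term is at least
$\ord_0R+Z(Q;\delta)$.
\end{proof}

For a fixed entire function of order $\rho$ and finite type, the natural scale
is $M^{1/\rho}$. In the original variable, the inequality we are after is
therefore
\begin{equation}
\label{main}
\ord_0(Qf-P)+Z(Q;\delta M^{1/\rho})\le\deg P+\deg Q+k .
\end{equation}
For a Pad\'e pair it shows in particular that $P/Q$ has at most $k-1$ poles in
$|z|\le\delta M^{1/\rho}$.

\begin{lemma}
\label{normal}
Let $f$ be entire of order $\rho$ and finite type, and let $0<\delta<1$. If
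(\ref{main}) holds with $k=1$ for all Pad\'e pairs of type $(m,n)$, where
$M\ge1$, then this type is normal and
$$\left|f(z)-\frac{P(z)}{Q(z)}\right|\le
\left(\frac{C|z|}{M^{1/\rho}}\right)^{M}
\qquad\mbox{for }|z|\le\tfrac12\delta M^{1/\rho}.$$
The constant $C$ depends only on $f$ and $\delta$.
\end{lemma}

\begin{proof}
Normality is immediate from (\ref{main}), as is the absence of zeros of $Q$ in
the larger disc. Rescale by $M^{1/\rho}$ and normalize $Q$ as before. Then
$|R(z)|\le C_1^M|z|^M$ in the unit disc. Compare each linear factor of $Q$ with
its value at a point of the unit circle where $|Q|=1$. This gives
$|Q|\ge C_2^{-n}$ on $|z|\le\delta/2$.
\end{proof}

\section{The sector case: arbitrary $E$-functions}
\label{secsector}

When $n$ is small compared with $m$, the necklace can be taken to be a circle,
with one bead in each direction of maximal growth. The picture is familiar from
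the theory of sections of power series, which is the case $n=0$ \cite{ESV}.

\subsection{The limit potentials}

\begin{proposition}
\label{circle}
Suppose that $b=0$ and $\rho>0$. Assume that $\varphi\le1/\rho$ on the unit
circle, with equality at exactly $k\ge1$ points $z_1,\dots,z_k\in V$, and that
$$\varphi=\rho^{-1}\re\,(z/z_j)^\rho\quad\mbox{near }z_j .$$
Then the limit potentials admit a necklace with $k$ beads.
\end{proposition}

\begin{proof}
The function $q$ is bounded above on $\C$, hence constant, so $q=0$. Put
$\ell=1/\rho+\log|z|$. By (\ref{bounds}), $u\le\ell$ in the unit disc and
$p\le\ell$ outside it. By (\ref{triangle}), both $u$ and $p$ are at most
$\max(\ell,\varphi)$ everywhere. Since $\varphi-\ell$ vanishes to second order
at $z_1$,
\begin{equation}
\label{quadratic}
\max(u,p)-\ell\le C|z-z_1|^2\quad\mbox{near }z_1 .
\end{equation}

We claim that $u=\ell$ in the disc or $p=\ell$ outside it. By (\ref{triangle}),
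one of $u(z_1)$ and $p(z_1)$ is at least $\varphi(z_1)=\ell(z_1)$. Suppose that
this is true of $u$. If $u-\ell$ is not identically zero in the disc, it is
strictly negative there. The maximum principle on an annulus then gives
$u-\ell\le c\log|z|$ for $\frac12\le|z|<1$, with $c>0$. In view of
(\ref{quadratic}), the mean of $u-\ell$ over the circle $|z-z_1|=\eta$ is at
most $-c'\eta+C\eta^2$, with $c'>0$. For small $\eta$ this contradicts the
submean inequality at $z_1$. The argument for $p$ is the same, using the
annulus $1<|z|\le2$.

Let $\Omega$ be the union of the components of $\{\varphi<\ell\}$ that meet the
unit circle. It contains all of the circle except the points $z_j$. On $\Omega$
both $u$ and $p$ are at most $\ell$. By (\ref{triangle}), if one of them equals
$\ell$ at a point of $\Omega$, so does the other. Starting from the claim and
applying the maximum principle, we find that
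$$u=\ell\ \mbox{ on }\{|z|<1\}\cup\Omega,\qquad
p=\ell\ \mbox{ on }\{|z|>1\}\cup\Omega .$$

Take the unit circle for $\Gamma$ and small discs about the $z_j$ for the
beads. Conditions (1) and (2) of Definition \ref{necklace} hold. On
$\partial B_j$ we have $Y=1-(z/z_j)^\rho$, which has winding number $1$.
\end{proof}

\subsection{The order of contact}

\begin{definition}
An entire function $f$ of order $\rho>0$ and finite type has \emph{$k$ simple
peaks} if its indicator attains its maximum $\sigma>0$ in exactly $k$
directions $\theta_j$, and
$$\log|f(z)|=\sigma\re\,(ze^{-i\theta_j})^\rho+o(|z|^\rho)$$
uniformly in some sector about each of these directions.
\end{definition}

\begin{theorem}
\label{sector}
Let $f$ have $k$ simple peaks. There are $c,\delta,m_0>0$ such that
(\ref{main}) holds for every Pad\'e pair of type $(m,n)$ with $m\ge m_0$ and
$n\le cm$.

In particular, let $f$ be any transcendental $E$-function, and let $k$ be the
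number of dominant singularities of its Borel transform. Then
$$\ord_0(Qf-P)\le\deg P+\deg Q+k$$
for all nonzero polynomials with $\deg P\ge m_0$ and $\deg Q\le c\deg P$.
\end{theorem}

\begin{proof}
Otherwise, for each $i$ there is a Pad\'e pair with $m\ge i$ and $n\le m/i$
which violates (\ref{main}) for $\delta=1/i$. Replace $z$ by
$(M/\sigma\rho)^{1/\rho}z$. By (\ref{indicator}), the resulting sequence has a
profile with
$$\varphi(te^{i\theta})=t^\rho h(\theta)/(\sigma\rho),$$
where $V$ is a union of sectors about the $\theta_j$. Proposition \ref{circle}
and Theorem \ref{criterion} give a contradiction.

For an $E$-function, the maximum of $h$ is attained exactly in the directions
$-\arg x_0$, where $x_0$ is a dominant singularity. Such a point is a vertex of
$K$, and $-\arg x_0$ lies in the open cone of Lemma \ref{growth}. So $f$ has
$k$ simple peaks. Finally, if $(P,Q)$ is not a Pad\'e pair of type
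$(\deg P,\deg Q)$, the last inequality is trivial.
\end{proof}

\begin{example}
The constant is sharp for every $k$. The $E$-function $\sum_jz^{kj}/(kj)!$ has
$k$ dominant singularities. As a series in $z^k$, it has for all $m,n$ a Pad\'e
pair of type $(km,kn)$ with $\ord_0R\ge km+kn+k$.
\end{example}

\begin{corollary}
If a transcendental $E$-function $f$ has a single dominant singularity, then
all types with $m\ge m_0$ and $n\le cm$ are normal. The corresponding
approximants converge to $f$ locally uniformly in $\C$ as $m\to\infty$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{normal}.
\end{proof}

\section{The diagonal case: regular diagrams}
\label{secdiag}

For $b>0$, the points $z_j$ are replaced by arcs, along which the poles of the
approximants accumulate. We first list the properties of these arcs that
produce a necklace. Next we construct them when the zeros of $f$ cluster along
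a single ray, and pull back to obtain the case of $k$ symmetric rays. The
applications are collected in \S\ref{results}.

\subsection{Equilibria}

\begin{definition}
\label{equilibrium}
An \emph{equilibrium with $k$ arcs} for $(\varphi,V,b)$ consists of a Jordan
curve $\Gamma$ around $0$, a union $L\subset\Gamma\cap V$ of $k\ge1$ disjoint
closed arcs, and a continuous function $\Phi$ on $\C\setminus\{0\}$, such that:
\begin{enumerate}
\item $q_*=\frac12(\log|z|-\varphi-\Phi)$ extends harmonically to
$\C\setminus L$, and $q_*-b\log|z|$ is bounded near $\infty$;
\item $\Phi=0$ on $L$, and $\Phi>0$ on $\Gamma\setminus L$;
\item near each point of $L$ other than an endpoint, $\Phi=-|\Psi|$, where
$\Psi$ is harmonic, negative inside $\Gamma$ and positive outside;
\item near each arc of $L$, the function $2z\,\partial\Phi$ has no zeros off
the arc, and it has winding number $1$ around the arc.
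\end{enumerate}
\end{definition}

Condition (3) is the $S$-property of Stahl \cite{Sta} and Gonchar--Rakhmanov
\cite{GR}. The identification of the potentials in the next proof is a version
of their theorem on $n$th root asymptotics. We give a direct argument, since
our curve passes through places where $\varphi$ is not harmonic.

\begin{proposition}
\label{eqneck}
If $(\varphi,V,b)$ has an equilibrium with $k$ arcs, then the limit potentials
admit a necklace with $k$ beads.
\end{proposition}

\begin{proof}
Put $u_*=\log|z|-q_*=q_*+\varphi+\Phi$, and define
$$v=q-q_*,\qquad
w=\begin{cases}u-u_*&\mbox{inside }\Gamma,\\
p-u_*&\mbox{outside }\Gamma.\end{cases}$$
By (\ref{bounds}), these functions are bounded above near $0$ and $\infty$. So
$v$ is subharmonic on $\mathbb{P}^1\setminus L$, and $w$ on
$\mathbb{P}^1\setminus\Gamma$. We show that $\max(v,w)$ extends subharmonically
across $\Gamma$.

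Near a point of $\Gamma\setminus L$ we have $q+\varphi-u_*=v-\Phi\le v$. Hence
(\ref{triangle}) gives
\begin{equation}
\label{offL}
\max(v,w)=\max(v,u-u_*)=\max(v,p-u_*),
\end{equation}
and this function is subharmonic.

On a small disc $D$ about a point of $L$ other than an endpoint, put
$$A=\tfrac12(\log|z|+\varphi),\qquad w_{in}=u-A-\tfrac12\Psi,\qquad
w_{out}=p-A+\tfrac12\Psi .$$
The last two functions are subharmonic on $D$. Inside $\Gamma$ we have
$\Phi=\Psi<0$, so
$$w=w_{in},\qquad v=q+\varphi-A+\tfrac12\Psi,\qquad
u-A+\tfrac12\Psi\le w_{in}.$$
By (\ref{triangle}) it follows that
\begin{equation}
\label{onL}
\max(v,w)=\max(w_{in},w_{out}).
\end{equation}
The same identity holds outside $\Gamma$, on interchanging $u$ with $p$ and
$\Psi$ with $-\Psi$.

The endpoints of $L$ are removable singularities, since $\max(v,w)$ is bounded
above near them. Thus $\max(v,w)$ is subharmonic on the sphere, and so is
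constant. The constant is finite because $q\not\equiv-\infty$. Subtracting it
from $p$, $q$ and $u$ affects neither (\ref{triangle}) nor Definition
\ref{necklace}, so we may assume that it is zero.

At a point of $D$ inside $\Gamma$, either $v=0$ or $w_{in}=0$. In the second
case $w_{in}=0$ throughout $D$, by (\ref{onL}) and the maximum principle. On
the outer part of $D$ we then have
$$u=A+\tfrac12\Psi>A-\tfrac12\Psi\ge p .$$
So $q+\varphi\ge u$ there, which says that $v\ge0$. In both cases $v$ attains
its maximum $0$ on the connected set $\mathbb{P}^1\setminus L$. Therefore
$v\equiv0$.

On the outer part of $D$ we now have $q+\varphi=A+\frac12\Psi>p$. Hence
$u\ge q+\varphi$, and $w_{in}=0$ there. By the maximum principle $w_{in}=0$ on
$D$, and then $w=0$ everywhere inside $\Gamma$. Symmetrically, $w=0$ outside
$\Gamma$. By (\ref{offL}) and the maximum principle once more, $u=p=u_*$ near
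$\Gamma\setminus L$.

Take for the beads thin Jordan neighborhoods of the arcs of $L$. Both
$u-q-\varphi$ near $\Gamma_{in}$ and $p-q-\varphi$ near $\Gamma_{out}$ are
equal to $\Phi$. So conditions (1), (2) and (4) of Definition
\ref{equilibrium} give the three conditions of Definition \ref{necklace}.
\end{proof}

\subsection{An explicit equilibrium and its pullbacks}

Fractional powers below are principal values.

\begin{proposition}
\label{model}
Let $0<\alpha<1$ and $0<b<1$. Put $\varphi=\re z^\alpha$ and
$V=\C\setminus(-\infty,0]$. Then $(\varphi,V,b)$ has an equilibrium with one
arc.
\end{proposition}

\begin{proof}
\emph{The derivative of $\Phi$.} Let $z_0=|z_0|e^{i\theta_0}$ with
$0<\theta_0<\pi$. Join $\bar z_0$ to $z_0$ by a provisional cut in $V$,
symmetric about the real axis and crossing it once. Off the cut let
$$S(z)=\sqrt{(z-z_0)(z-\bar z_0)}$$
be the branch which is positive on $(-\infty,0]$. Then $S(z)\sim-z$ at
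infinity. Define
$$H(z)=\kappa\int_0^\infty\frac{t^\alpha\,dt}{|t+z_0|\,(t+z)},\qquad
\kappa=\frac{\alpha\sin\pi\alpha}{\pi},\qquad Y=SH .$$
The function $H$ is positive on the positive axis and has negative imaginary
part in the upper half plane. So it has no zeros in $V$.

The function $\alpha z^\alpha/S$ tends to zero at infinity, and $-H$ is the
Cauchy integral of its jump across the negative axis. By Cauchy's formula,
$\alpha z^\alpha/S+H$ is holomorphic off the cut and vanishes at infinity.
Hence
$$T=Y+\alpha z^\alpha$$
is holomorphic on the complement of the cut in $\mathbb{P}^1$, and it is real
on the real axis.

We evaluate $T$ at $0$ and at $+\infty$, using for the latter the formula
$\kappa\int_0^\infty t^{\alpha-1}(t+z)^{-1}dt=\alpha z^{\alpha-1}$. This gives
$$T(0)=\kappa|z_0|^\alpha J(\theta_0),\qquad
T(\infty)=\kappa|z_0|^\alpha I(\theta_0),$$
where
$$J(\theta)=\int_0^\infty\frac{t^{\alpha-1}dt}{|t+e^{i\theta}|},\qquad
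I(\theta)=\int_0^\infty t^\alpha
\left(\frac1t-\frac1{|t+e^{i\theta}|}\right)dt .$$
We have $I(0)=J(0)$. As $\theta\to\pi$, the integral $J$ tends to infinity,
while
$$I+J=\int_0^\infty t^{\alpha-1}
\left(1+\frac{1-t}{|t+e^{i\theta}|}\right)dt$$
remains bounded. Thus $I/J$ takes every value in $(-1,1)$. We may therefore
choose first $\theta_0$ and then $|z_0|$ so that
\begin{equation}
\label{Tvalues}
T(0)=1,\qquad T(\infty)=1-2b .
\end{equation}

\emph{The arc.} In the closed upper half plane, with $0$ and the cut removed,
set
$$\Phi(z)=\re\int_{z_0}^zY(\zeta)\,\frac{d\zeta}{\zeta}\ .$$
Moving the cut changes only the sign of $\Phi$ in the region swept out, so the
zero set of $\Phi$ is well defined. Write $\theta=\arg z$. Then
$$\frac{\partial\Phi}{\partial\theta}=-\im Y
=\alpha|z|^\alpha\sin\alpha\theta-\im T .$$
Here $\im T$ vanishes on the negative axis and is $O(|z|^{-1}\sin\theta)$ near
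infinity. Consequently
\begin{equation}
\label{monotone}
\frac{\partial\Phi}{\partial\theta}>0\quad
\mbox{on the negative axis, and for large $|z|$ with $0<\theta\le\pi$.}
\end{equation}

Near $z_0$, the integral defining $\Phi$ is $(z-z_0)^{3/2}$ times a
nonvanishing holomorphic function. So three curves of the zero set issue from
$z_0$. Follow each until it first meets the real axis, or else to infinity.
They are smooth because $Y\ne0$ away from $z_0$. They avoid the origin, where
$\Phi\to-\infty$. By the maximum principle they do not meet one another again,
and by (\ref{monotone}) at most one of them is unbounded.

We claim that one of them ends on the positive axis. Suppose not. They divide
the upper half plane into three regions, one of which has $[0,\infty)$ on its
boundary. Draw the cut in that region. The other two regions share one of the
curves, across which $\Phi$ changes sign. Let $U$ be the one in which $\Phi$ is
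negative near $z_0$.

The region $U$ is bounded. Indeed, otherwise it would lie between the unbounded
curve and the negative axis. By (\ref{monotone}), $\Phi$ would then be positive
on its side of that curve, first near infinity and hence all the way to $z_0$.
It follows that $\Phi$ has a negative minimum on $\overline U$, necessarily on
the negative axis. But (\ref{monotone}) says that $\Phi$ decreases on moving
from there into $U$. This contradiction proves the claim.

Let $x_0>0$ be the endpoint of this curve, and let $L$ be the union of the
curve and its mirror image. From now on we take $L$ as the cut, and extend
$\Phi$ by $\Phi(\bar z)=\Phi(z)$.

\emph{Verification.} By reflection, $\Phi+\varphi$ is harmonic on
$\C\setminus(L\cup\{0\})$, with $2z\,\partial(\Phi+\varphi)=T$. Thus
$4z\,\partial q_*=1-T$, and (\ref{Tvalues}) gives condition (1) of Definition
\ref{equilibrium}. Condition (4) holds because $S$ has winding number $1$
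around $L$ and $H$ has no zeros in $V$.

We have $Y>0$ on $(0,x_0)$ and $Y<0$ on $(x_0,\infty)$. So $\Phi$ is negative
on the positive axis away from $x_0$, and hence on both sides of $L$. Of the
three sectors at $z_0$, the one not adjacent to $L$ therefore has $\Phi>0$. Let
$\Omega$ be the component of $\{\Phi>0\}$ in the upper half plane that contains
this sector. Then $\Omega$ reaches a point of the negative axis where $\Phi>0$.
This follows from the maximum principle if $\Omega$ is bounded, and from
(\ref{monotone}) if it is not.

Join $z_0$ to such a point by a simple arc through $\Omega$. This arc, its
mirror image and $L$ form a Jordan curve $\Gamma$ around $0$ which satisfies
condition (2). Finally, let $\Psi$ be the harmonic continuation of $\Phi$
across $L$ from the inside. Its gradient does not vanish, and $S$ changes sign
across $L$. This gives condition (3).
\end{proof}

\begin{corollary}
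\label{pullback}
Let $k\ge1$, $0<\alpha<1$ and $0\le b<1$. Put
$$\varphi_k=\frac1k\re\,(z^k)^\alpha,\qquad
V_k=\{z:z^k\notin(-\infty,0]\}.$$
The limit potentials of a sequence with profile $(\varphi_k,V_k)$ admit a
necklace with $k$ beads.
\end{corollary}

\begin{proof}
If $b=0$, Proposition \ref{circle} applies with $\rho=k\alpha$ after a fixed
dilation. If $b>0$, pull back the equilibrium of Proposition \ref{model} by
$z\mapsto z^k$. The preimage of $\Gamma$ is a Jordan curve, and the preimage of
$L$ consists of $k$ arcs. The function $\Phi(z^k)/k$ satisfies Definition
\ref{equilibrium}, with $q_*$ replaced by $q_*(z^k)/k$. Now apply Proposition
\ref{eqneck}.
\end{proof}

\subsection{Partial quotients, normality and convergence}
\label{results}

\begin{theorem}
\label{rays}
Let $k\ge1$, $0<\alpha<1$ and $\sigma>0$. Let $f$ be entire of order
$\rho=k\alpha$ and finite type, with
$$\log|f(z)|=\sigma\re\,(z^k)^\alpha+o(|z|^\rho)$$
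uniformly in closed subsectors of $V_k$. For every $A>0$ there are
$\delta,m_0>0$ such that (\ref{main}) holds for all Pad\'e pairs with
$m\ge m_0$ and $n\le Am$.
\end{theorem}

\begin{proof}
Otherwise there is a sequence of pairs with $m\to\infty$ and $n\le Am$ which
violate (\ref{main}) for values of $\delta$ tending to zero. We may assume that
$n/M\to b\le A/(A+1)$. Replace $z$ by $(M/k\sigma)^{1/\rho}z$. By
(\ref{indicator}) and the continuity of the indicator, the sequence has profile
$(\varphi_k,V_k)$. Corollary \ref{pullback} and Theorem \ref{criterion} give a
contradiction.
\end{proof}

\begin{corollary}
\label{hyper}
Let $f={}_rF_s(a_1,\dots,a_r;b_1,\dots,b_s;z)$, where $s>r$ and the parameters
are arbitrary complex numbers other than $0,-1,-2,\dots$. For every $A>0$, all
but finitely many types with $n\le Am$ are normal, and the corresponding
approximants converge to $f$ locally uniformly in $\C$ as $m\to\infty$.

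In particular, all but finitely many partial quotients of $f$ have degree one,
and the full diagonal sequence of Pad\'e approximants converges.
\end{corollary}

\begin{proof}
Put $d=s-r+1\ge2$. The function $f$ has order $1/d$ and finite type. For
suitable $C\ne0$ and $\beta\in\C$,
$$f(z)\sim Cz^\beta\exp(d\,z^{1/d})$$
uniformly in closed subsectors of $|\arg z|<\pi$ \cite[\S16.11(ii)]{DLMF}.
Apply Theorem \ref{rays} with $k=1$, and then Lemma \ref{normal}.
\end{proof}

Since the functions in \S\ref{secneck} were allowed to vary along the sequence,
the symmetry in Theorem \ref{rays} need only be approximate.

\begin{theorem}
\label{polygon}
For $k\ge2$ and $A\ge1$ there is $\eta>0$ with the following property. Let $f$
be an $E$-function whose diagram has exactly $k$ vertices, of the form
$$\lambda\,(e^{2\pi ij/k}+\eta_j),\qquad\lambda\ne0,\quad|\eta_j|<\eta,\quad
j=1,\dots,k .$$
Then there are $\delta,m_0>0$ such that (\ref{main}) holds, with $\rho=1$, for
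all Pad\'e pairs with $m\ge m_0$ and $n\le Am$. In particular, all but finitely
many partial quotients of $f$ have degree at most $k$.
\end{theorem}

\begin{proof}
Suppose that for each $\nu$ there is a counterexample $f_\nu$ with
$\eta=1/\nu$. We use only the conclusion of Lemma \ref{growth}, so after a
linear change of variable we may take $\lambda=1$. The diagrams $K_\nu$ then
converge to the regular $k$-gon, and
$$\max_{x\in K_\nu}\re(xz)\longrightarrow\re\,(z^k)^{1/k}$$
locally uniformly. Every compact subset of $V_k$ eventually lies in the union
of the open cones attached to the vertices of $K_\nu$.

For each $\nu$ there are Pad\'e pairs of $f_\nu$, with $n\le Am$ and $m$
arbitrarily large, which violate (\ref{main}) for $\delta=1/\nu$. By
(\ref{indicator}) and Lemma \ref{growth}, we can choose one for each $\nu$ with
$M$ so large that the functions $f_\nu(Mz/k)$ have profile $(\varphi_k,V_k)$,
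where $\alpha=1/k$. Pass to a subsequence along which $n/M$ converges.
Corollary \ref{pullback} and Theorem \ref{criterion} give a contradiction.
\end{proof}

\begin{example}
Only the vertices of the diagram enter the hypothesis. The function
$e^z+e^{-z}+e^{z/\sqrt2}$ has diagram $[-1,1]$, so its partial quotients
eventually have degree at most $2$. If $g$ is any $E$-function,
$\omega=e^{2\pi i/3}$, and $\lambda$ is a sufficiently large integer, then the
partial quotients of
$$g(z)+e^{\lambda z}+e^{\lambda\omega z}+e^{\lambda\omega^2z}$$
eventually have degree at most $3$.
\end{example}

\section{Generalizations}
\label{secgen}

The criterion of \S\ref{secneck} makes no use of a differential equation. For
any entire function and any ray $n/M\to b$ of the Pad\'e table, an equilibrium
with $k$ arcs for the associated profile yields (\ref{main}) along that ray.
Extending Theorem \ref{polygon} by this method to other diagrams is thus a
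problem of potential theory, whose only datum is the polygon $K$. We do not know
whether an equilibrium exists at $b=\frac12$ for every polygon containing the
origin in its interior.

The method requires the poles of the approximants to accumulate away from the
rays that carry the zeros of $f$. We have no argument for the case in which
these two sets meet. In particular, Conjecture \ref{conj} is not proved here on
the diagonal for a general $E$-function, nor for ${}_rF_r$ with general
parameters. For these functions our results are confined to the sector of
Theorem \ref{sector}. We have not treated divergent series at all.

Finally, the constants $c$, $\eta$ and $m_0$ come from compactness arguments
and are not explicit. Effective values would require quantitative forms of
Propositions \ref{circle} and \ref{eqneck}.

\end{document}
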